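\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf 1}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\dl}{\mathrm{def,lin}}
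\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A nonlinear van Est theorem]{A nonlinear van Est theorem for deformations of VB-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
La Pastina and Vitagliano proved a van Est theorem comparing the linear deformation cohomologies of a VB-groupoid and of its VB-algebroid. We prove the corresponding statement for the deformations themselves. If the source fibers are connected, have finitely generated fundamental groups, and have no real cohomology in degrees $1$ and $2$, then the Lie functor is an equivalence between germs of smooth deformations of the two objects. No properness is assumed, and the parameter space may be singular. We also extend the cohomological theorem, in all degrees, to families over such parameter spaces. Examples show that none of the hypotheses can be dropped.
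\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A VB-groupoid $(\cV_0\rightrightarrows E_0;\cG_0\rightrightarrows M_0)$ is a Lie groupoid $\cV_0$ which is, in a compatible way, a vector bundle over a second Lie groupoid $\cG_0$. Representations, 2-vector spaces, and tangent and cotangent groupoids are examples. Building on \cite{CMS,ETV}, La Pastina and Vitagliano \cite{LV} studied the \emph{linear deformation complex} of $\cV_0$. Its $0$-cocycles are the infinitesimal automorphisms, and the velocity of a deformation is a class of degree $1$. Their linear van Est theorem \cite[Subsection 1.5]{LV} compares this complex with that of the VB-algebroid $W_0$ of $\cV_0$: if the source fibers of $\cG_0$ are $k$-connected, the van Est map is an isomorphism in cohomology in degrees $p<k$.

For $k=2$ this says that $\cV_0$ and $W_0$ have the same deformations to first order. In this paper we ask whether they have the same deformations. Cohomology alone cannot decide this. Indeed, we will exhibit a VB-groupoid whose van Est map is a quasi-isomorphism, and whose VB-algebroid has a smooth deformation that is not induced by any deformation of the VB-groupoid.

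We work over an arbitrary \emph{base} $B$, that is, the germ of $\R^n$ at $0$ together with an ideal $I$ of smooth germs. For $I=0$, a deformation over $B$ is the germ of a smooth family along its central fiber. Other ideals give deformations of finite order, or families over singular spaces. Deformations over $B$ and their isomorphisms form categories $\Def_B(\cV_0)$ and $\Def_B(W_0)$. Call a manifold \emph{$k$-acyclic} if it is connected and its real cohomology vanishes in degrees $1,\dots,k$.

\begin{maintheorem}
Let $(\cV_0\rightrightarrows E_0;\cG_0\rightrightarrows M_0)$ be a VB-groupoid with VB-algebroid $W_0$, and let $B$ be a base. Assume that the source fibers of $\cG_0$ are $k$-acyclic, where $k\geq0$.
\begin{enumerate}
\item For every deformation $\cV$ of $\cV_0$ over $B$, with VB-algebroid $W$, the linear van Est map $\VE:\widehat C_{\dl}(\cV)\to C_{\dl}(W)$ is bijective in cohomology in degrees $p<k$, and injective in degree $k$.
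\item The functor $\Lie:\Def_B(\cV_0)\to\Def_B(W_0)$ is faithful. If $k\geq1$, it is fully faithful.
\item If $k\geq2$ and the source fibers have finitely generated fundamental groups, it is an equivalence of categories.
\end{enumerate}
\end{maintheorem}

In particular, (3) applies whenever the source fibers are $2$-connected. Nothing is assumed to be compact or proper, and the source map need not be locally trivial. Each acyclicity condition in (2) and (3) is needed. Finite generation can be relaxed (Definition \ref{def:adm}) but not removed, and we do not determine the weakest condition that can replace it. Germs cannot in general be replaced by genuine families of VB-groupoids, although they can when $\cG_0$ is proper.

When $B$ is a point, (1) is the theorem of \cite{LV}, with a homological hypothesis and with injectivity in the next degree. These two refinements are familiar from \cite{Cr,AS,CD}, and we claim no novelty for them. See \cite{CH,Ob} for recent cohomological van Est theorems in other directions. To our knowledge, parts (2) and (3), and part (1) over a general base, are new. The closest nonlinear results that we know are the following. Douady and Lazard \cite{DL} integrate families of Lie algebras. Crainic \cite{Cr} integrates abelian extensions of the algebroid of a source $2$-connected groupoid, and Brahic, Cabrera and Ortiz \cite{BCO} find the obstructions to integrating a VB-algebroid over a fixed integrable algebroid. Crainic and Fernandes \cite{CF2} integrate a Poisson structure near a zero whose isotropy is compact semisimple. They use the foliation of the path space, which also underlies the stacky integration of \cite{TZ}, and the fact that the source fiber at the zero is compact and $2$-connected.

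There are two main sections, one for the theory and one for examples. Subsections \ref{sec:prel} and \ref{sec:vb} set up calculus and deformations over a base. In Subsection \ref{sec:mc} we study the complex governing variations of a Maurer--Cartan form, which is used in both the linear and the nonlinear argument. In Subsection \ref{sec:ve} it gives a direct proof of (1). Subsection \ref{sec:mor} proves (2), using a version of Thurston's stability theorem \cite{Th}. Subsection \ref{sec:int} proves (3). There we factor each compact piece of a source fiber through a closed $2$-acyclic manifold, deform the Maurer--Cartan form on that manifold by Kuranishi's method \cite{Ku}, and glue the results. The second section treats proper groupoids and gives the counterexamples. Two topological lemmas are proved in Appendix \ref{sec:app}.

The reader is expected to know the basics of Lie groupoids and algebroids. All manifolds, including spaces of arrows, are Hausdorff and second countable. Degrees are as in \cite{LV}. The symbol $\pm$ stands for a sign depending only on degrees, and cochain maps are only required to commute with differentials up to such signs.

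\section{Deformations of VB-groupoids and their integration}

\subsection{Preliminaries}\label{sec:prel}

\begin{definition}
A \emph{base} $B$ is a space $\R^n$, with coordinate $\epsilon$, together with a proper ideal $I$ in the ring of germs of smooth functions at $0$. A \emph{$B$-function} on a manifold $U$ is a section of the sheaf $C^\infty_{U\times\R^n}|_{U\times0}$ modulo the ideal sheaf generated by $I$. Congruence modulo this ideal is denoted $\equiv$.
\end{definition}

A \emph{$B$-map} $f:U\to U'$ between open subsets of Euclidean spaces is a tuple of $B$-functions whose value $f_0$ at $\epsilon=0$ maps $U$ to $U'$. The composition $f(g(x,\epsilon),\epsilon)$ is well defined, by Hadamard's lemma. A \emph{$B$-manifold} $X$ is a manifold $X_0$, the \emph{central fiber}, with an atlas whose transition maps are lifted to $B$-maps satisfying the cocycle condition. We call $X$ a \emph{lift} of $X_0$ and $f$ a \emph{lift} of $f_0$. An ordinary manifold $P$ has a constant lift $P_B$. Topological terms (point, open set, fiber, germ) refer to central fibers. Formulas written with variables stand for identities between $B$-maps.

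The following facts allow us to do differential geometry over $B$.

\smallskip
\noindent(B1) \emph{A lift of a (local) diffeomorphism is a (local) isomorphism.} Apply the inverse function theorem to a representative. It follows that \emph{submersions}, by which we mean lifts of submersions, are projections in suitable charts, and that fiber products along them exist.

\smallskip
\noindent(B2) \emph{Partitions of unity exist.} Take bump functions in charts and divide by their sum. Hence functions and sections of vector bundles can be lifted. Any map $X_0\to P$ lifts to a map $X\to P_B$: embed $P$ in a Euclidean space, lift the components and retract. By (B1), $X\cong(X_0)_B$, and likewise every vector bundle over $X$ is isomorphic to a constant lift. Moreover, a $B$-function on $P$ has a global smooth representative $f$. If $f\equiv0$ near a compact set $C$, then $f$ is a finite sum $\sum i_l(\epsilon)f_l$ near $C\times0$, with $i_l\in I$ and $f_l$ smooth.

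\smallskip
\noindent(B3) \emph{Congruence is preserved by derivatives in the manifold variables and by integrals over compact intervals.} This follows from the last assertion of (B2). So the usual proofs of the Poincar\'e lemma and of the Frobenius theorem are valid over $B$. For the latter, use the flows $\Phi_t$ of representatives $v$ of a commuting frame, and integrate $\frac d{dt}\Phi_t^*w=\Phi_t^*[v,w]\equiv0$.

\smallskip
Let $B[\tau]$ be the base obtained by adding a parameter $\tau$ and the relation $\tau^2=0$. The $B[\tau]$-maps extending a $B$-map $\phi$ correspond to vector fields $c$ along $\phi$. We denote them by $\phi+\tau c$.

Let $\kappa:X\to Y$ be a submersion, and let $L$ be a relatively compact open subset of its fiber $P$ over $y\in Y_0$. Lift a tubular retraction onto $P$ to a $B$-map $r$. By (B1), $(r,\kappa)$ identifies a neighborhood of $\overline L$ in $X$ with $L''_B\times U$, where $L''\supset\overline L$ and $U\ni y$ are open. We call the resulting open subset $L\times U$ of $X$ a \emph{box}. Its slices $L\times\{y'\}$ are relatively compact in the fibers of $\kappa$. We write $(\Omega_\kappa,d_\kappa)$ for the complex of differential forms along the fibers.

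\subsection{VB-groupoids over a base}\label{sec:vb}

A \emph{Lie groupoid over $B$} is a groupoid object $\cG\rightrightarrows M$ in $B$-manifolds whose source $\sfs$ and target $\sft$ are submersions. We write $\sfu$ for the unit and $\bar{\mathsf m}(g,g')=gg'^{-1}$. A \emph{Lie algebroid over $B$} is a vector bundle $A\to M$ with a square-zero derivation $d_A$ of degree $1$ of $\Omega(A)=\Gamma(\wedge A^*)$. Derivations are always understood to be given, in coordinates, by the chain rule. The functor $\Lie$ is defined as usual, by means of right-invariant vector fields $\overrightarrow\alpha$. The image of $\overrightarrow\alpha$ under inversion is denoted $\overleftarrow\alpha$.

Following \cite{GR,BCH}, we encode linear structures by their scalar multiplications. Below, $\R$ is regarded as a groupoid with only unit arrows, or as a zero Lie algebroid.

\begin{definition}
A \emph{deformation over $B$} of the VB-groupoid $\cV_0$ is a Lie groupoid $\cV\rightrightarrows E$ over $B$ with central fiber $\cV_0\rightrightarrows E_0$, together with a groupoid morphism $h:\R\times\cV\to\cV$ which is an action of the multiplicative monoid $\R$ and lifts the scalar multiplication of $\cV_0\to\cG_0$. Deformations of a VB-algebroid are defined in the same way. An \emph{isomorphism} of deformations is required to commute with $h$ and to lift the identity.
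\end{definition}

This defines the categories $\Def_B(\cV_0)$ and $\Def_B(W_0)$, and the functor $\Lie$ between them.

\begin{remark}\label{rmk:charts}
A deformation is indeed a vector bundle in Lie groupoids over $B$. Over a trivializing chart of $\cG_0$, lift the base and fiber coordinates to functions $x^i,v^a$ on $\cV$. Replace them by $x^i\circ h(0,\cdot)$ and $\partial_\lambda|_{\lambda=0}\,v^a\circ h(\lambda,\cdot)$. By (B1) we get a chart, in which $h(\lambda,x,v)=(x,\lambda v)$. In such charts an $h$-equivariant map has the form $(f(x),a(x)v)$, as one sees by evaluating and differentiating at $\lambda=0$. Thus $\cV$ and $E$ are vector bundles over $B$-manifolds $\cG$ and $M$, and all structure maps are linear. The same construction gives homogeneous coordinates on a deformation $W$ of $W_0$, adapted to the vector bundle $W\to E$.
\end{remark}

Next we recall the complexes of \cite{CMS,CM,LV}, whose definitions make sense over $B$. Let $\cG\rightrightarrows M$ be a Lie groupoid over $B$ with Lie algebroid $A$. For $p\geq0$, the space $\widehat C^p_{\df}(\cG)$ consists of the maps $c:\cG^{(p+1)}\to T\cG$ such that
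\begin{enumerate}
\item[(N0)] $c(g_0,\dots,g_p)\in T_{g_0}\cG$, and $T\sfs\circ c$ factors through the map $\cG^{(p+1)}\to\cG^{(p)}$ which forgets $g_0$ (through $\sfs$, if $p=0$);
\item[(N1)] $c$ is tangent to the units when $g_0$ is a unit;
\item[(N2)] $c$ vanishes when one of $g_1,\dots,g_p$ is a unit.
\end{enumerate}
In addition, $\widehat C^{-1}_{\df}(\cG)=\Gamma(A)$. The differential is given by $\delta\alpha=\overrightarrow\alpha+\overleftarrow\alpha$ and
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta c(g_0,\dots,g_{p+1})={}&-T\bar{\mathsf m}\big(c(g_0g_1,g_2,\dots,g_{p+1}),c(g_1,\dots,g_{p+1})\big)\\
&+\sum_{i=1}^p(-1)^{i-1}c(g_0,\dots,g_ig_{i+1},\dots,g_{p+1})\\
&+(-1)^pc(g_0,\dots,g_p).
\end{aligned}
\end{equation}
This is the normalized complex, on which the van Est map of \cite{LV} is defined.

The complex $C_{\df}(A)$ consists of the graded derivations of $\Omega(A)$, with differential $[d_A,\cdot\,]$. Derivations of degree $p$ are the same as multiderivations of $A$ with $p+1$ entries, the symbol being part of the data \cite{CM}. A derivation $T$ of degree $0$ acts on $\Gamma(A)$ by duality. For $\omega\in\Omega^p(A)$, the product $\omega\wedge T$ corresponds to
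\begin{equation}\label{eq:module}
(\alpha_0,\dots,\alpha_p)\mapsto\pm\sum_i(-1)^i\omega(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_p)\,T(\alpha_i).
\end{equation}

For $\alpha\in\Gamma(A)$, define $R_\alpha:\widehat C^p_{\df}(\cG)\to\widehat C^{p-1}_{\df}(\cG)$ as follows. If $p=0$, then $R_\alpha c=[c,\overrightarrow\alpha]|_M$. If $p\geq1$, differentiate $c$ along $\overleftarrow\alpha$ in the variable $g_p$, and then set $g_p$ equal to a unit. The \emph{van Est map} is $\pm\id$ in degree $-1$, and otherwise
\[
\VE(c)(\alpha_0,\dots,\alpha_p)=\pm\sum_{\pi\in S_{p+1}}\operatorname{sgn}(\pi)\,R_{\alpha_{\pi(p)}}\cdots R_{\alpha_{\pi(0)}}c .
\]
For $p=0$, the symbol of $\VE(c)$ is $c|_M$.

Finally, let $\cV$ be a deformation of $\cV_0$ and let $W=\Lie\cV$. Over $B[\tau]$, the automorphism $h(1+\tau,\cdot)$ acts on $\widehat C_{\df}(\cV)$ and on $C_{\df}(W)$ as $\id+\tau\cL$, where $\cL$ is the Lie derivative along the Euler vector field. The differentials and $\VE$ are natural under automorphisms, so they commute with $\cL$. The \emph{linear deformation complexes} $\widehat C_{\dl}(\cV)$ and $C_{\dl}(W)$ are the kernels of $\cL$. When $B$ is a point, they are the complexes of \cite{LV}.

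\subsection{Maurer--Cartan forms}\label{sec:mc}

Everything in this subsection is over $B$. Let $\kappa:X\to Y$ be a submersion and let $A\to M$ be a Lie algebroid. Consider a vector bundle map $\Theta:T^\kappa X=\ker T\kappa\to A$ covering $\mu:X\to M$. Let $\cE^q(\Theta)$ be the space of degree $q$ derivations $\Omega(A)\to\Omega_\kappa$ along $\Theta^*$, as in \cite{SV}. The \emph{symbol} of a derivation is its restriction to functions. It gives an exact sequence
\begin{equation}\label{eq:symbol}
0\longrightarrow\Omega^{q+1}_\kappa(\mu^*A)\overset{\iota}\longrightarrow\cE^q(\Theta)\longrightarrow\Omega^q_\kappa(\mu^*TM)\longrightarrow0 .
\end{equation}
We call $\Theta$ a \emph{Maurer--Cartan form} if it is a Lie algebroid morphism. In that case $\cE(\Theta)$ is a DG-module over $\Omega_\kappa$, with differential
\[
DZ=d_\kappa\circ Z-(-1)^qZ\circ d_A,\qquad Z\in\cE^q(\Theta).
\]

Now let $A=\Lie\cG$ and $\cF=\ker T\sfs$. Right translation defines a Maurer--Cartan form $\theta:\cF\to A$ covering $\sft$. Let $\phi:X\to\cG$ satisfy $\sfs\circ\phi=u\circ\kappa$ for some $u:Y\to M$, and put $\Theta=\theta\circ T\phi$. Denote by $\mathfrak X(\phi)$ the space of vector fields $c$ along $\phi$ such that $T\sfs\circ c$ factors through $\kappa$. For such $c$, the map $\phi+\tau c$ still sends fibers to source fibers. The equation
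\[
\big(\theta\circ T(\phi+\tau c)\big)^*=\Theta^*+\tau\,j(c)
\]
therefore defines a cocycle $j(c)\in\cE^0(\Theta)$.

\begin{lemma}\label{lem:mc}
Assume that all fibers of $\kappa$ are nonempty and $k$-acyclic.
\begin{enumerate}
\item The kernel of $j$ consists of the left translates along $\phi$ of the sections of $u^*(\ker T\sft|_M)\to Y$.
\item If $k\geq1$, every cocycle in $\cE^0(\Theta)$ is in the image of $j$.
\item $H^q(\cE(\Theta))=0$ for $1\leq q\leq k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $T\phi:T^\kappa X\to\cF$ as a Maurer--Cartan form with values in the Lie algebroid $\cF$. We first compute the cohomology of $\cE(T\phi)$. For $\zeta\in\Omega_\kappa(\phi^*\cF)$, the symbol of $D\iota_\zeta$ is $\pm\zeta$. By \eqref{eq:symbol}, a cocycle with zero symbol must then vanish. So a cocycle whose symbol $\zeta$ takes values in $\cF$ is equal to $\pm D\iota_\zeta$. This means that the surjective cochain map
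\[
\cE(T\phi)\to\Omega_\kappa(\kappa^*u^*TM),\qquad Z\mapsto Z\circ\sfs^*,
\]
has acyclic kernel. By Lemma \ref{lem:derham}, $H^q(\cE(T\phi))=0$ for $1\leq q\leq k$.

The symbol $c$ of a $0$-cocycle satisfies $d_\kappa(T\sfs\circ c)=0$, so it lies in $\mathfrak X(\phi)$. The cocycle is then the coefficient of $\tau$ in $T(\phi+\tau c)^*$, since both have symbol $c$. Thus the $0$-cocycles of $\cE(T\phi)$ are identified with $\mathfrak X(\phi)$.

Next consider the cochain map $\cE(T\phi)\to\cE(\Theta)$, $Z\mapsto Z\circ\theta^*$, which restricts to $j$ on $0$-cocycles. It induces an isomorphism on the left terms of \eqref{eq:symbol}, and the surjection $T\sft$ on the right terms. Hence it is onto, and the symbol identifies its kernel with $\Omega_\kappa(\phi^*\ker T\sft)$. A left-invariant vector field $\overleftarrow\alpha$ preserves $\cF$ and $\theta$. The Lie derivative along $\overleftarrow\alpha$, followed by $(T\phi)^*$, is therefore a cocycle in the kernel, with symbol $\overleftarrow\alpha\circ\phi$. As $\alpha$ runs through a local frame of $A$, these cocycles generate the kernel freely over $\Omega_\kappa$. We obtain an exact sequence of complexes
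\[
0\longrightarrow\Omega_\kappa(\kappa^*u^*A)\longrightarrow\cE(T\phi)\longrightarrow\cE(\Theta)\longrightarrow0 .
\]
By Lemma \ref{lem:derham}, the first complex has $H^0=\Gamma(u^*A)$, and $H^q=0$ for $1\leq q\leq k$. This gives (1) and (3). For (2), lift a $0$-cocycle to $\cE^0(T\phi)$. The differential of the lift is a $1$-cocycle of the first complex, and subtracting a primitive makes the lift closed.
\end{proof}

\subsection{The van Est map}\label{sec:ve}

We use Crainic's double complex \cite{Cr}, with derivations in place of functions, and the contraction of its rows from \cite{LM}.

\begin{proposition}\label{prop:ve}
Let $\cG\rightrightarrows M$ be a Lie groupoid over $B$ with $k$-acyclic source fibers, and let $A=\Lie\cG$. Then $\VE:\widehat C_{\df}(\cG)\to C_{\df}(A)$ is a cochain map. In cohomology it is bijective in degrees $p<k$ and injective in degree $k$.
\end{proposition}

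\begin{proof}
In degree $-1$ the map $\VE$ is bijective, and $\VE(\delta\alpha)=\pm[\alpha,\cdot\,]$. So removing degree $-1$ from both complexes does not change the cohomology of the mapping cone, and we remove it.

\emph{The double complex.} For $p\geq0$, apply Subsection \ref{sec:mc} to $X=\cG^{(p+1)}$, the submersion $\kappa$ which forgets $g_0$, and the map $\phi=g_0$. The resulting form $\Theta^{(p)}$ covers $\mu=\sft(g_0)$ and is invertible on fibers, so $\Omega_\kappa=\Gamma(\mu^*{\wedge}A^*)$. Let $\partial_i:\cG^{(p+2)}\to\cG^{(p+1)}$ multiply $g_i$ by $g_{i+1}$ if $i\leq p$, and drop $g_{p+1}$ if $i=p+1$. Let the degeneracies insert a unit after one of the arrows. Since $\theta$ is right invariant, all these maps preserve the forms $\Theta^{(p)}$. Thus $\cE(\Theta^{(\bullet)})$ is a cosimplicial complex.

For $p,q\geq0$, let $N^{p,q}\subset\cE^q(\Theta^{(p)})$ consist of the elements which vanish when one of $g_1,\dots,g_p$ is a unit. This is a double complex, with differentials $\partial=\sum(-1)^i\partial_i^*$ and $D$. As for any normalized cosimplicial object, the column $N^{p,\bullet}$ is a direct summand of the complex $\cE^{\geq0}(\Theta^{(p)})$.

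\emph{The columns.} The space $\mathfrak X(\phi)$ is the one defined by (N0). Along the units, $T\cG=TM\oplus\ker T\sft$. So, by Lemma \ref{lem:mc}(1), condition (N1) defines a complement of $\ker j$. The degeneracies preserve (N1) and commute with $j$. Hence an element $c$ of this complement satisfies (N2) if and only if $j(c)\in N^{p,0}$. By Lemma \ref{lem:mc}, the sequence
\[
0\longrightarrow\widehat C^p_{\df}(\cG)\overset j\longrightarrow N^{p,0}\overset D\longrightarrow N^{p,1}\overset D\longrightarrow\cdots
\]
is exact at $\widehat C^p_{\df}(\cG)$, and at $N^{p,q}$ for $q\leq k-1$.

We claim that $j\delta=-\partial j$. Write the first term of \eqref{eq:delta} as $-c'$, and put $\phi_\tau=\phi+\tau c$. Then
\[
g_0+\tau c'=\phi_\tau(g_0g_1,g_2,\dots)\cdot\phi_\tau(g_1,g_2,\dots)^{-1}.
\]
The second factor does not depend on $g_0$, so right invariance gives $j(c')=\partial_0^*j(c)$. The other terms of \eqref{eq:delta} are $-(-1)^i\partial_i^*c$ for $i\geq1$, and the claim follows. Consequently $j:\widehat C^{\geq0}_{\df}(\cG)\to\operatorname{Tot}N$ is bijective in cohomology in degrees $<k$ and injective in degree $k$.

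\emph{The rows.} Augment the rows by $C^q_{\df}(A)\to N^{0,q}$, $Z\mapsto\theta^*\circ Z$. Define $\sigma:\cG^{(p)}\to\cG^{(p+1)}$ by
\[
\sigma(g_0,\dots,g_{p-1})=\big(g_0,\dots,g_{p-1},(g_0\cdots g_{p-1})^{-1}\big),
\]
with $\sigma=\sfu$ for $p=0$. Since $\sigma$ preserves $\mu$, it pulls back sections of $\mu^*{\wedge}A^*$, and hence derivations. In the variables $a_i=g_0\cdots g_i$, which have a common target, $\partial_i$ omits $a_i$ and $\sigma$ appends a unit. It follows that $(-1)^p\sigma^*$ preserves $N$ and contracts the augmented rows. By the perturbation lemma for double complexes (see \cite{LM}), the map
\[
\Pi:\operatorname{Tot}N\to C^{\geq0}_{\df}(A),\qquad\Pi|_{N^{p,q}}=\pm\sigma^*(D\sigma^*)^p,
\]
is a quasi-isomorphism. It remains to prove that $\Pi\circ j=\pm\VE$.

\emph{The formula.} Choose finitely many $e_a\in\Gamma(A)$ and $e^a\in\Gamma(A^*)$ with $\sum e^a\otimes e_a=\id$. For $p\geq1$, define $R_\alpha:N^{p,q}\to N^{p-1,q}$ by the same rule as for deformation cochains. This makes sense because $\mu$ does not depend on $g_p$. We claim that
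\begin{equation}\label{eq:step}
\sigma^*D\sigma^*Z=\sigma^*\Big(\sum_ae^a\wedge R_{e_a}Z\Big),\qquad Z\in N^{p,q}.
\end{equation}
The last entry of $\sigma\circ\sigma$ is a unit, so $\sigma^*\sigma^*Z=0$. This removes the term of $D$ containing $d_A$, as well as the terms of order zero in $d_\kappa$. What is left is $\sum e^a\wedge\overrightarrow{e_a}(\sigma^*Z)$, evaluated where $g_0\cdots g_{p-1}$ is a unit. At such a point $T\sigma(\overrightarrow{e_a})$ is the sum of $\overrightarrow{e_a}$ in the variable $g_0$ and $\overleftarrow{e_a}$ in the variable $g_p$. The first vector is tangent to the locus where $g_p$ is a unit, on which $Z$ vanishes. The second gives $R_{e_a}Z$. This proves \eqref{eq:step}.

The operator $j$ is linear and differentiates only in $g_0$, along the source fibers. So it commutes with $R_\alpha$ for $p\geq1$. Iterating \eqref{eq:step}, we find
\[
\Pi j(c)=\pm\sum e^{a_1}\wedge\dots\wedge e^{a_p}\wedge T(e_{a_1},\dots,e_{a_p}),
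\]
where $T(\alpha_1,\dots,\alpha_p)=\sfu^*j(R_{\alpha_1}\cdots R_{\alpha_p}c)$. The expression $T$ is multilinear over functions, because by (N2) every term in which a coefficient is differentiated vanishes. For $c''\in\widehat C^0_{\df}(\cG)$, the derivation $j(c'')$ is $\theta^*$ followed by the Lie derivative along $c''$. Hence $\sfu^*j(c'')$ acts on $\Gamma(A)$ by $\beta\mapsto[c'',\overrightarrow\beta]|_M=R_\beta c''$. Now \eqref{eq:module} gives $\Pi j(c)=\pm\VE(c)$.
\end{proof}

We pass to linear cochains by a direct summand argument, as in \cite{CD,LV}.

\begin{proof}[Proof of the Main Theorem, part \textup{(1)}]
The source fibers of $\cV_0$ are affine bundles over those of $\cG_0$, so Proposition \ref{prop:ve} applies to $\cV\rightrightarrows E$. Say that a vector space with an operator $\cL$ is \emph{split} if it equals $\ker\cL\oplus\im\cL$. Maps commuting with $\cL$ preserve both summands. It is therefore enough to show that $\widehat C^p_{\df}(\cV)$ and $C^p_{\df}(W)$ are split.

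Consider first functions $f(x,v)$ on a trivial vector bundle, with the operator $\sum v^a\partial_{v^a}+w$, where $w\geq-1$ is an integer. This operator acts by scalars on the functions which are constant or linear in $v$. On those vanishing to second order at $v=0$ it is invertible, with inverse $f\mapsto\int_0^1\lambda^{w-1}f(x,\lambda v)\,d\lambda$. The inverse is well defined by (B3). So this space is split.

In the coordinates of Remark \ref{rmk:charts}, $\cL$ acts in this way on each component of a derivation of $\Omega(W)$. The same holds for sections of the pull-backs of $T\cV$ and $TE$ to the spaces $\cV^{(p)}$. By partitions of unity on $M$ and $\cG^{(p)}$, all these spaces are split. Finally, (N0)--(N2) exhibit $\widehat C^p_{\df}(\cV)$ as the kernel of a map, commuting with $\cL$, between finite sums of such spaces. Such a kernel is split.
\end{proof}

\subsection{Integration of morphisms}\label{sec:mor}

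We begin with a version of Thurston's stability theorem \cite{Th} which holds over any base.

\begin{lemma}\label{lem:thurston}
Let $\Gamma$ be a finitely generated group with finite abelianization. Any action of $\Gamma$ by germs, at a point, of automorphisms of a $B$-manifold lifting the identity is trivial.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local ring of germs of $B$-functions at the point, and $\mathfrak m$ its maximal ideal. In coordinates $z\in\R^d$, write $\gamma(z)=z+u_\gamma(z)$, where $u_\gamma$ vanishes at $\epsilon=0$. Then
\[
u_{\gamma\eta}=u_\gamma+u_\eta+\Big(\int_0^1\frac{\partial u_\gamma}{\partial z}(z+tu_\eta)\,dt\Big)u_\eta,
\]
and the matrix in parentheses has entries in $\mathfrak m$. Let $J$ be the ideal generated by the components of the $u_\gamma$, for $\gamma$ in a finite symmetric generating set. By the formula, all $u_\gamma$ lie in $J^{\oplus d}$, and $\gamma\mapsto u_\gamma$ induces a homomorphism from $\Gamma$ to the real vector space $(J/\mathfrak mJ)^{\oplus d}$. This homomorphism must vanish. So $J=\mathfrak mJ$, and $J=0$ by Nakayama's lemma.
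\end{proof}

\begin{definition}\label{def:adm}
A group is \emph{admissible} if each of its finite subsets lies in a finitely generated subgroup with finite abelianization.
\end{definition}

The fundamental group of a $1$-acyclic manifold is admissible if it is finitely generated. Torsion groups are admissible too.

Let $A\to M$ be a Lie algebroid over $B$ with $A_0=\Lie\cG_0$. A \emph{frame} on a submersion $\kappa:X\to Y$ is a Maurer--Cartan form $T^\kappa X\to A$ which is invertible on fibers. It makes $A$ act on $X$, along its base map $\mu$, by vector fields $\alpha_X$ spanning $T^\kappa X$. Suppose that $A$ also acts on a $B$-manifold $Z$ along a submersion $\nu:Z\to M$. A map $F:X\to Z$ is \emph{equivariant} if $\nu F=\mu$ and $F$ relates $\alpha_X$ to $\alpha_Z$ for all $\alpha$. Equivalently, its graph lies in $X\times_MZ$ and is tangent to the foliation spanned by the vector fields $(\alpha_X,\alpha_Z)$.

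Fix an equivariant map $F_0:X_0\to Z_0$ and a local section $\sigma$ of $\kappa$ near $y\in Y_0$. The Frobenius theorem (B3) has its usual consequences. A germ at $\sigma_0(y)$ of an equivariant lift $F$ of $F_0$ is determined by its \emph{initial value} $F\sigma$. This may be any lift of $F_0\sigma_0$ whose composition with $\nu$ is $\mu\sigma$. Such germs can be continued uniquely along paths in the fiber over $y$. Continuation along a loop changes the initial value by the holonomy of the foliation, which is a germ of an automorphism of the transversal $Y\times_MZ$.

Continuation along a path yields an equivariant lift on a chain of open sets covering the path. It therefore agrees with continuation along nearby paths in nearby fibers. In particular, suppose that $\sigma$ and the initial value are global, that the fibers are connected, and that continuation is single-valued in every fiber. Then the continued germs define a global equivariant lift.

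\begin{lemma}\label{lem:ext}
Assume that $X_0$ is open in a fiber product $\cG_0\times_{M_0}Y_0$ along $\sfs$, with the frame given by right translation. Assume that $Z_0$ is open in a left $\cG_0$-space, with the induced action of $A_0$. Then the holonomy is trivial on every finitely generated subgroup, with finite abelianization, of the fundamental group of a fiber.

In particular, if $\sigma$ is global and the fibers are connected with admissible fundamental groups, then every initial value extends to a unique equivariant lift of $F_0$.
\end{lemma}

\begin{proof}
At $\epsilon=0$ the leaves are open pieces of the graphs of the single-valued maps $g\mapsto g\cdot z$. So the holonomy lifts the identity, and Lemma \ref{lem:thurston} applies.
\end{proof}

\begin{proposition}\label{prop:lie2}
Let $\cG\rightrightarrows M$ and $\cH\rightrightarrows M'$ be Lie groupoids over $B$, and assume that $\cG$ has connected source fibers. Let $\Psi_0:\cG_0\to\cH_0$ be a morphism, and let $\psi:\Lie\cG\to\Lie\cH$ be a morphism lifting $\Lie\Psi_0$. There is at most one morphism $\Psi:\cG\to\cH$ which lifts $\Psi_0$ and satisfies $\Lie\Psi=\psi$. It exists in each of the following cases:
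\begin{enumerate}
\item[(a)] the source fibers of $\cG_0$ have admissible fundamental groups;
\item[(b)] $\Psi_0$ is an isomorphism and the source fibers of $\cG_0$ are $1$-acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be the base map of $\psi$. Through $\psi$ and right-invariant vector fields, $\Lie\cG$ acts on the fiber product $Z=M\times_{M'}\cH$ of $f$ and $\sft$. Its central fiber is a $\cG_0$-space through $\Psi_0$. We identify equivariant maps into $Z$ with their second components.

A morphism integrating $\psi$ is an equivariant lift $\Psi$ of $\Psi_0$ with $\Psi\sfu=\sfu f$. This proves uniqueness. Conversely, let $\Psi$ be such a lift. Then $\sfs\Psi$ is constant along source fibers, so $\sfs\Psi=f\sfs$. Give the second projection $\cG^{(2)}\to\cG$ the frame of the first factor. The two sides of
\begin{equation}\label{eq:mult}
\Psi(ga)=\Psi(g)\Psi(a)
\end{equation}
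are equivariant lifts of the same map, and they agree when $g$ is a unit. Hence they are equal, and $\Psi$ is a morphism with $\Lie\Psi=\psi$. Case (a) now follows from Lemma \ref{lem:ext}.

In case (b) we may assume that $f=\id$. Fix $x\in M_0$, and let $\Psi$ denote the germ at $\sfu_x$ of the equivariant lift with $\Psi\sfu=\sfu$. It is invertible by (B1), and it satisfies \eqref{eq:mult} by the argument above. Let $\Psi_\gamma$ be its continuation along a loop $\gamma$ in the source fiber $P$ over $x$. We must show that $\Psi_\gamma=\Psi$.

Put $b_\gamma=\Psi_\gamma\sfu$. It lifts the unit section, and $\sfs b_\gamma=\sft b_\gamma=\id$. Right multiplication by $b_\gamma\circ\sfs$ preserves equivariant lifts and commutes with continuation. Hence $\Psi_\gamma(a)=\Psi(a)\,b_\gamma(\sfs a)$, and $\gamma\mapsto b_\gamma$ is a homomorphism on $\pi_1(P)$, for the appropriate order of concatenation. Continue \eqref{eq:mult} along the loop $(\gamma,\sfu_x)$ to get $\Psi_\gamma(ga)=\Psi_\gamma(g)\Psi(a)$. Taking $g$ to be a unit gives
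\[
\Psi(a)\,b_\gamma(\sfs a)=b_\gamma(\sft a)\,\Psi(a).
\]
Substituting $a=\Psi^{-1}\circ b_\eta$, we see that $b_\gamma$ and $b_\eta$ commute. So the homomorphism factors through $H_1(P;\mathbb Z)$, which is a torsion group. Thus $g\mapsto g\,b_\gamma(\sfs g)$ is a germ of an automorphism of finite order which lifts the identity. It is trivial by Lemma \ref{lem:thurston}, and $\Psi_\gamma=\Psi$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(2)}]
Faithfulness is the uniqueness statement of Proposition \ref{prop:lie2}. Let $k\geq1$, and let $\psi:\Lie\cV\to\Lie\cV'$ be an isomorphism of deformations. By case (b), it integrates to a morphism $\Psi$ lifting the identity, which is invertible by (B1). The morphisms $\Psi\circ h$ and $h'\circ(\id\times\Psi)$ from $\R\times\cV$ to $\cV'$ agree at $\epsilon=0$ and induce the same map of Lie algebroids. So they coincide.
\end{proof}

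\subsection{Integration of deformations}\label{sec:int}

In this subsection $\cG_0\rightrightarrows M_0$ is a Lie groupoid with Maurer--Cartan form $\theta_0$, and $A\to M$ is a Lie algebroid over $B$ with $A_0=\Lie\cG_0$. We first deform Maurer--Cartan forms on closed manifolds. The argument follows Kuranishi \cite{Ku}. For a related use of elliptic theory for compact leaves of Lie algebroids, see \cite{CF1}.

\begin{proposition}\label{prop:closed}
Let $K$ be a closed $2$-acyclic manifold and $U\subset M_0$ a neighborhood of a point $x$. Let $\phi:K\times U\to\cG_0$ be a smooth map with $\sfs\circ\phi=\mathrm{pr}_U$. After shrinking $U$ around $x$, the form $\theta_0\circ T\phi$ lifts to an $A$-valued Maurer--Cartan form on $(K\times U)_B\to U_B$.
\end{proposition}

\begin{proof}
By (B2) we may assume that $A=(A_0)_B$ as a vector bundle. Represent $d_A$ by a smooth family $Q_\epsilon$ of degree $1$ derivations of $\Omega(A_0)$, so that $Q_\epsilon^2\equiv0$. For a vector bundle map $\Theta:TK\to A_0$ and $Z\in\cE^q(\Theta)$, put
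\[
F(\Theta,\epsilon)=d\,\Theta^*-\Theta^*Q_\epsilon\in\cE^1(\Theta),\qquad D_{\Theta,\epsilon}Z=dZ-(-1)^qZQ_\epsilon .
\]
These satisfy the Bianchi identity
\begin{equation}\label{eq:bianchi}
D_{\Theta,\epsilon}F(\Theta,\epsilon)=-\Theta^*Q_\epsilon^2 .
\end{equation}
Let $\Theta_y=\theta_0\circ T\phi(\cdot,y)$. We need a smooth family $\Theta_{y,\epsilon}$ with $\Theta_{y,0}=\Theta_y$ and $F(\Theta_{y,\epsilon},\epsilon)\equiv0$.

\emph{Coordinates.} Let $f:K\to M_0$ be the base map of $\Theta_x$. Identify a neighborhood of its graph in $K\times M_0$ with $f^*TM_0$, as bundles over $K$. On this neighborhood, identify the pull-back of $A_0$ with the pull-back of $f^*A_0$. Local frames of $f^*TM_0$ and $f^*A_0$ then give coordinates $z^i\in\Omega(TK\times A_0)$ of degrees $0$ and $1$, which transform linearly under changes of frame. Put
\[
\cE^q=\Omega^q(K,f^*TM_0)\oplus\Omega^{q+1}(K,f^*A_0).
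\]
A map $\Theta$ with base map close to $f$ corresponds to the element $\xi\in\cE^0$ with components $\xi^i=(\id,\Theta)^*z^i$. Each $Z\in\cE^q(\Theta)$ extends uniquely to an $\Omega(K)$-linear derivation along $(\id,\Theta)^*$. The components $Z^i=Zz^i$ identify $\cE^q(\Theta)$ with $\cE^q$. Writing $b^i(z,\epsilon)=(d+Q_\epsilon)z^i$, we have
\[
F(\xi,\epsilon)^i=d\xi^i-b^i(\xi,\epsilon),\qquad
(D_{\xi,\epsilon}Z)^i=dZ^i-(-1)^q\sum_lZ^l\frac{\partial b^i}{\partial z^l}(\xi,\epsilon).
\]
Let $\xi_y$ correspond to $\Theta_y$, and let $D=D_{\xi_x,0}$. By these formulas, $D$ is the derivative of $F(\cdot,0)$ at $\xi_x$. Moreover, $F(\xi,\epsilon)-D\xi$ and $D-D_{\xi,\epsilon}$ involve no derivatives.

The complex $(\cE,D)$ has the principal symbol of the de Rham complex. By Lemma \ref{lem:mc}(3), applied with $B$ and $Y$ a point, $H^1(\cE,D)=0$. Choose metrics. Then $\Delta=DD^*+D^*D$ is a self-adjoint elliptic operator on $\cE^1$ with zero kernel. Hence it is an isomorphism $H^{m+2}\to H^m$ between Sobolev spaces, for every $m$.

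\emph{An auxiliary equation.} Fix $m>\frac12\dim K$, and consider
\begin{equation}\label{eq:aux}
F(\xi_y+D^*\eta,\epsilon)+D^*D\eta=0,\qquad\eta\in\cE^1 .
\end{equation}
The left side is a smooth map $H^{m+2}\times U\times\R^n\to H^m$. It vanishes at $(0,y,0)$, and its derivative in $\eta$ at $(0,x,0)$ is $\Delta$. The implicit function theorem gives a solution $\eta(y,\epsilon)$ for $(y,\epsilon)$ near $(x,0)$, with $\eta(y,0)=0$. Equation \eqref{eq:aux} has the form $\eta=\Delta^{-1}N(D^*\eta,y,\epsilon)$, where $N$ is smooth and involves no derivatives. So if $\eta$ is smooth with values in $H^l$, where $l\geq m+2$, it is smooth with values in $H^{l+1}$. Therefore $\eta$ is smooth in all variables.

\emph{The Maurer--Cartan equation.} Put $\xi=\xi_y+D^*\eta$ and $F=F(\xi,\epsilon)$. By \eqref{eq:aux}, $D^*F=0$. Since $f(K)$ is compact, \eqref{eq:bianchi} and (B2) give
\[
D_{\xi,\epsilon}F=\sum_li_l(\epsilon)J_l
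\]
for $(y,\epsilon)$ near $(x,0)$. Here the sum is finite, $i_l\in I$, and the $J_l$ are smooth families in $\cE^2$. The operator $S=D-D_{\xi,\epsilon}$ has order zero, is smooth in all variables, and vanishes at $(y,\epsilon)=(x,0)$. From $\Delta F=D^*DF$ we obtain
\[
(1-\Delta^{-1}D^*S)F=\sum_li_l(\epsilon)\,\Delta^{-1}D^*J_l .
\]
Near $(x,0)$ the operator on the left is invertible on $H^m$. Hence $F=\sum i_l(\epsilon)F_l$, where $F_l=\Delta^{-1}D^*(SF_l+J_l)$. By the same induction on the Sobolev index, each $F_l$ is smooth in all variables. Thus $F\equiv0$.
\end{proof}

\begin{theorem}\label{thm:lie3}
Assume that the source fibers of $\cG_0$ are $2$-acyclic and have admissible fundamental groups. Then $A$ is the Lie algebroid of a Lie groupoid over $B$ with central fiber $\cG_0$.
\end{theorem}

\begin{proof}
A \emph{thickening} of an open set $O\subset\cG_0$ consists of a $B$-manifold $T$ with $T_0=O$, a submersion $\sfs:T\to M$, an $A$-valued frame $\theta$ on $\sfs$ with base map $\sft$, and a section $\sfu$ of $\sfs$, defined over the points whose units lie in $O$, such that $\sft\sfu=\id$. These data must lift the corresponding data of $\cG_0$. We first construct a thickening of $\cG_0$, and then a multiplication on it. Write $P_x$ for the source fiber of $\cG_0$ over $x$.

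\emph{Step 1: local existence.} Let $L\subset P_x$ be open and relatively compact, with $\sfu_x\in L$. We claim that a box $L\times U\subset\cG_0$ has a thickening if $U$ is small enough. By Lemma \ref{lem:factor}, the inclusion of $L$ factors as $L\to K\to P_x$, with $K$ closed and $2$-acyclic. Enlarging the box so that it contains the image of $K$, we extend the second map to $\phi:K\times U\to\cG_0$. Apply Proposition \ref{prop:closed}, and pull the result back to $T=(L\times U)_B$. We get a Maurer--Cartan form lifting $\theta_0$, which is therefore a frame. Let $\sft$ be its base map.

Shrink $U$ so that its units lie in $L\times U$, and let $\sigma:U_B\to T$ be the constant lift of the unit section. Then $\chi=\sft\sigma:U_B\to M|_U$ lifts the identity, so it is invertible. Putting $\sfs=\chi\circ\mathrm{pr}_U$ and $\sfu=\sigma\chi^{-1}$ proves the claim.

\emph{Step 2: comparison.} A \emph{chart} centered at $x$ consists of the following data:
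\begin{itemize}
\item connected relatively compact open sets $L\subset L'$ in $P_x$, such that the inclusion $L\to L'$ factors through a closed $1$-acyclic manifold;
\item a box $L'\times U$ such that $L\times U$ contains the units of $U$;
\item a thickening $T$ of $L'\times U$.
\end{itemize}
Its \emph{domain} is $L\times U$. For $y\in U$, we write $L_y\subset L'_y\subset P_y$ for the slices. By Lemma \ref{lem:factor} and Step 1, there are charts centered at $x$ for which $L$ contains any given compact subset of $P_x$.

Say that chart $2$ \emph{dominates} chart $1$ at $y\in U_1\cap U_2$ if $L_{2,y}$ contains the closure of $L'_{1,y}$. This is an open condition on $y$. Any finite set of charts defined at $y$ is dominated at $y$ by a further chart.

Suppose that $2$ dominates $1$ at $y$. Consider the germ at $\sfu_y$ of the equivariant lift $T_1\to T_2$ of the identity which preserves units. The image of $\pi_1(L_{1,y})$ in $\pi_1(L'_{1,y})$ lies in a finitely generated subgroup with finite abelianization. By Lemma \ref{lem:ext}, the germ has a single-valued continuation $\psi_{21}$ along $L_{1,y}$. Near the unit $\sfs\psi_{21}=\sfs$, and this identity persists under continuation. So the germs of $\psi_{21}$ are isomorphisms of thickenings. By uniqueness of continuation,
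\begin{equation}\label{eq:trans}
\psi_{31}=\psi_{32}\psi_{21}\quad\text{along }L_{1,y}
\end{equation}
whenever $3$ dominates $2$ at $y$.

\emph{Step 3: gluing.} Let $g\in P_y$ lie in the domains of charts $1$ and $2$. Choose a chart $3$ dominating both at $y$, and let $\varphi_{21}(g)$ be the germ of $\psi_{32}^{-1}\psi_{31}$ at $g$. It does not depend on chart $3$: two choices are dominated by a third, and \eqref{eq:trans} applies. The same chart $3$ can be used for all points near $g$, and continuation is compatible with passing to nearby fibers. So the germs $\varphi_{21}(g)$ define an isomorphism of thickenings on the intersection of the two domains. The cocycle condition follows by dominating three charts at once. Since the domains cover $\cG_0$, we obtain a thickening $\cG$ of $\cG_0$.

\emph{Step 4: multiplication.} Let $\cG^{(2)}$ be the fiber product of $\sfs$ and $\sft$. Give its second projection the frame of the first factor, and the section $a\mapsto(\sfu_{\sft a},a)$. By Lemma \ref{lem:ext}, the multiplication of $\cG_0$ has a unique equivariant lift $(g,a)\mapsto ga$ such that $\sfu_{\sft a}\,a=a$.

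Equivariance gives $\sft(ga)=\sft g$. It also shows that $\sfs(ga)$ does not depend on $g$, so $\sfs(ga)=\sfs a$. In each of the identities $g\,\sfu_{\sfs g}=g$ and $(ga)a'=g(aa')$, the two sides are equivariant in $g$, agree at $\epsilon=0$, and agree when $g$ is a unit. Hence both identities hold. By (B1), the map $(g,a)\mapsto(ga,a)$ is an isomorphism onto the $B$-manifold of pairs with a common source. This provides inverses. Finally, equivariance says that the vector fields $\alpha_{\cG}$ are right invariant, so $\theta$ identifies $\Lie\cG$ with $A$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(3)}]
It is enough to assume that the fundamental groups are admissible. By part (2), only essential surjectivity remains. Let $W$ be a deformation of $W_0$. The source fibers of $\cV_0$ are homotopy equivalent to those of $\cG_0$. So Theorem \ref{thm:lie3} gives a Lie groupoid $\cV$ over $B$ with central fiber $\cV_0$ and Lie algebroid $W$. By Proposition \ref{prop:lie2}(a), the action $\R\times W\to W$ integrates to a morphism $h:\R\times\cV\to\cV$ lifting scalar multiplication. The identities $h(1,v)=v$ and $h(\lambda,h(\lambda',v))=h(\lambda\lambda',v)$ follow from the uniqueness statement of the same proposition.
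\end{proof}

\begin{corollary}
Under the hypotheses of part \textup{(3)}, all deformations of $\cV_0$ over $B$ are isomorphic to the constant one if and only if the same is true for $W_0$.
\end{corollary}

\section{Examples and applications}

In this section $I=0$. In Subsections \ref{sec:ad}--\ref{sec:flat} there is a single parameter $\epsilon$.

\subsection{Proper base groupoids}\label{sec:proper}

A \emph{family} of VB-groupoids in the sense of \cite{LV} is an ordinary VB-groupoid whose base manifold has an invariant submersion onto the parameter space. Its germ along a fiber is a deformation in our sense. When $\cG_0$ is proper, the Main Theorem produces such families.

\begin{proposition}
Assume the hypotheses of part \textup{(3)} of the Main Theorem, and let $\cG_0$ be proper. Let $(W_\epsilon)$ be a smooth family of VB-algebroid structures on the double vector bundle underlying $W_0$, equal to the given one at $\epsilon=0$. Then, over a neighborhood of $M_0\times0$ in $M_0\times\R^n$, it is the VB-algebroid of a family of VB-groupoids with central fiber $\cV_0$.
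\end{proposition}

\begin{proof}
Let $\cV\to\cG$ integrate the germ of $(W_\epsilon)$. By Remark \ref{rmk:charts} and (B2), we may assume that it is the constant lift of $\cV_0\to\cG_0$ as a vector bundle. Represent the structure maps by smooth maps defined near $\epsilon=0$, those of $\cV$ being linear on fibers. Choose a proper smooth function $r:M_0\to[0,\infty)$. The open sets
\[
O_j=\{g\in\cG_0: r(\sfs_0g)<j,\ r(\sft_0g)<j\}
\]
are relatively compact. So there is a decreasing sequence $\delta_j>0$ with the following properties for $|\epsilon|<\delta_j$. Over $O_{j+3}$ all structure maps are defined, source and target are submersions, and the groupoid identities and the identification with $W_\epsilon$ hold. On $O_{j+3}$, the functions $r\sfs_\epsilon$ and $r\sft_\epsilon$ differ from $r\sfs_0$ and $r\sft_0$ by less than $1$. Products and inverses of arrows in $O_{j+1}$, and units of points in $\{r<j\}$, lie in $O_{j+2}$.

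The set $O_{j,\epsilon}=\{g\in O_{j+2}: r(\sfs_\epsilon g)<j,\ r(\sft_\epsilon g)<j\}$ is then contained in $O_{j+1}$, and is a Lie groupoid over $\{r<j\}$. For fixed $\epsilon$ these groupoids increase with $j$, as long as they are defined. Hence their union over all $j$ and $|\epsilon|<\delta_j$ is an open subset of $\cG_0\times\R^n$ and a Lie groupoid. The restriction of $\cV$ to it is the required family.
\end{proof}

\subsection{Adiabatic deformations}\label{sec:ad}

Without properness, germs cannot be avoided. Let $(A,[\,,],\rho)$ be a non-integrable Lie algebroid over a compact manifold, for instance the Almeida--Molino algebroid over $S^2\times S^2$ \cite{AM}. Put $A_\epsilon=(A,\epsilon[\,,],\epsilon\rho)$, with the zero vector bundle over it. The algebroid $A_0$ is integrated by the bundle of vector groups $A$, whose source fibers are contractible. So the germ of $(A_\epsilon)$ integrates, by the Main Theorem. However, $A_\epsilon\cong A$ for $\epsilon\neq0$. By compactness, no family of Lie groupoids integrates $(A_\epsilon)$ over a neighborhood of $\epsilon=0$.

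\subsection{Pair groupoids and 2-vector spaces}\label{sec:pair}

Let $P$ be any nonempty manifold. Let $\cV_0$ be the product of the pair groupoid $P\times P$ with the 2-vector space $\R^2\rightrightarrows\R$ having zero core-anchor. Its arrows are $(p,p',e,c):(p',e)\to(p,e)$. The coordinate $c$ is additive, and scalars act on $(e,c)$. The source fibers of the base groupoid are copies of $P$. The algebra $\Omega(W_0)$ is obtained from $\Omega(P)$ by adjoining the coordinate $e$ and a generator $\gamma$ of degree $1$. Both are closed and of weight $1$, and $\theta^*\gamma=dc$.

\begin{proposition}
For this VB-groupoid, the functor $\Lie$ is not faithful if $P$ is disconnected. If $P$ is connected, it is not full when $H^1(P;\R)\neq0$, and not essentially surjective when $H^2(P;\R)\neq0$.
\end{proposition}

\begin{proof}
Let $f$ be locally constant on $P$ but not constant. Then $c\mapsto c+\epsilon e(f(p)-f(p'))$ is a nontrivial automorphism of the constant deformation which induces the identity on the VB-algebroid.

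Let $\beta$ be a closed $1$-form on $P$. Then $\gamma\mapsto\gamma+\epsilon e\beta$ is an automorphism of the constant deformation of $W_0$. If it is induced by $\Psi$, then $d(c\circ\Psi)=dc+\epsilon e\beta$ along source fibers. Restricting to $e=1$, $c=0$ and differentiating at $\epsilon=0$ shows that $\beta$ is exact.

Let $\omega$ be a closed $2$-form on $P$. Then $d\gamma=\epsilon e\omega$ defines a deformation $W$ of $W_0$. Suppose that $W=\Lie\cV$, and let $X$ be the $B$-manifold $\sfs^{-1}(p',1)$. On $X$ we have $\sft^*e=1$, so $d\theta^*\gamma=\epsilon\,\sft^*\omega$. The map $X\to P_B$ induced by $\sft$ has a section at $\epsilon=0$, and hence has a section by (B1) and (B2). Pulling back and differentiating at $\epsilon=0$ shows that $\omega$ is exact.
\end{proof}

Thus, for a manifold $P$ whose components have finitely generated fundamental groups, the Lie functor is an equivalence for all VB-groupoids over groupoids with source fibers $P$ \emph{if and only if} $P$ is $2$-acyclic.

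\subsection{A deformation invisible to cohomology}\label{sec:flat}

We show that the condition on fundamental groups cannot be removed from part (3), however large $k$ is.

\begin{proposition}
There is a VB-groupoid $\cV_0$ whose source fibers have the integral homology of a point, and a deformation of its VB-algebroid which is not induced by a deformation of $\cV_0$.
\end{proposition}

\begin{proof}
Consider the $2$-complex with one vertex, a loop $x_w$ for each finite binary word $w$, and a $2$-cell for each relation $x_w=[x_{w0},x_{w1}]$. The cellular boundary map from $2$-chains to $1$-chains is bijective, so the complex is acyclic. Being countable and of finite dimension, it is homotopy equivalent to an open subset $P$ of a Euclidean space.

Let $e_{ij}(a)\in SL_3(\R)$ be the elementary matrices. They satisfy $[e_{il}(a),e_{lj}(a)]=e_{ij}(a^2)$ for distinct $i,j,l$. Put $a_m(\epsilon)=\exp(-2^{-m}\epsilon^{-2})$, so that $a_{m+1}^2=a_m$. Send $x_\emptyset$ to $e_{12}(a_0)$. If $x_w$ has been sent to $e_{ij}(a_m)$, send $x_{w0}$ to $e_{il}(a_{m+1})$ and $x_{w1}$ to $e_{lj}(a_{m+1})$. This defines a smooth family of representations of $\pi_1(P)$, which is trivial exactly when $\epsilon=0$. Let $E_\epsilon\to P$ be the associated flat bundles. The action algebroids $TP\ltimes E_\epsilon$ form a deformation $W$ of the VB-algebroid of $\cV_0=(P\times P)\times\R^3\rightrightarrows P\times\R^3$.

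Suppose that $W=\Lie\cV$. Let $e(\epsilon)\in E_\epsilon$ be a smooth family of vectors over the base point of $P$. By (B1), the $B$-manifold $\sfs^{-1}(e)$ is mapped isomorphically onto $P_B$ by $\sft$ followed by the projection. So $\sft$ defines a flat section through $e$, as a germ along $P\times0$. The holonomy of $x_\emptyset$ therefore fixes the germ of every $e$. This is false, because $a_0$ is a nonzero germ.
\end{proof}

By part (1) of the Main Theorem, the linear van Est map of this $\cV_0$ is a quasi-isomorphism.

\appendix

\section{}\label{sec:app}

We prove here the two topological lemmas used in Subsections \ref{sec:mc} and \ref{sec:int}. The first is well known for ordinary manifolds (compare \cite[Section 1.9]{BL} and \cite{Cr}).

\begin{applemma}\label{lem:derham}
Let $\kappa:X\to Y$ be a surjective submersion over $B$ with $k$-acyclic fibers, and let $E\to Y$ be a vector bundle. Then $\Omega_\kappa(\kappa^*E)$ has cohomology $\Gamma(E)$ in degree $0$, and no cohomology in degrees $1,\dots,k$.
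\end{applemma}

\begin{proof}
Since $E$ is a summand of a trivial bundle, it suffices to treat scalar forms. Degree $0$ follows from (B3) and the connectedness of the fibers. Call a form \emph{trivial} if it is exact or, in degree $0$, a pull-back from $Y$. We claim that every compact $C\subset X_0$ lies in a compact $C'$ such that each closed form of degree $\leq k$ defined near $C'$ is trivial near $C$.

Fix $y\in Y_0$. In the fiber over $y$, choose connected relatively compact open sets $L\subset L'$ with finite good covers. We require that $L$ contain the part of $C$ over $y$, and that $H^q(L')\to H^q(L)$ vanish for $1\leq q\leq k$. This is possible because $H_q(L;\R)$ has finite dimension and maps to zero in the homology of the fiber. Choose a relatively compact box $L'\times U$ with $C\cap\kappa_0^{-1}(U)\subset L\times U$. By the Poincar\'e lemma and the Mayer--Vietoris sequence, the fiberwise cohomology of $L'\times U$ is the tensor product of $H(L')$ with the $B$-functions on $U$. So closed forms of degree $\leq k$ on $L'\times U$ are trivial on $L\times U$. Cover $\kappa_0(C)$ by finitely many such sets $U$. A partition of unity on $Y$ then proves the claim.

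Now take a compact exhaustion $(C_i)$ of $X_0$ with $C_{i+1}\supset C_i'$. A closed form $\omega$ of degree $1\leq q\leq k$ has a primitive $\eta_i$ near each $C_i$. The difference $\eta_{i+2}-\eta_{i+1}$ is trivial near $C_i$, so it agrees there with a global closed form. Subtracting these forms inductively, we arrange that $\eta_{i+2}=\eta_{i+1}$ near $C_i$ for all $i$. The $\eta_i$ then stabilize to a primitive of $\omega$.
\end{proof}

\begin{applemma}\label{lem:factor}
Let $P$ be a $2$-acyclic manifold with admissible fundamental group, and let $L\subset P$ be open and relatively compact. Then the inclusion of $L$ is a composition of smooth maps $L\to K\to P$, where $K$ is a closed $2$-acyclic manifold.
\end{applemma}

\begin{proof}
Choose compact connected submanifolds $C\subset C'$ of $P$ of codimension $0$, such that $\overline L$ lies in the interior of $C$ and $H_2(C;\R)\to H_2(C';\R)$ is zero. The image of $\pi_1(C')$ lies in a finitely generated subgroup $\Gamma\subset\pi_1(P)$ with finite abelianization. Attach finitely many circles to $C'$, and map them to $P$ so that the fundamental group of the new complex maps onto $\Gamma$. For each of its finitely many generators $\gamma$, some positive power of $\gamma$, multiplied by a product of commutators, is null-homotopic in $P$. Attach discs along these loops. We obtain a finite connected complex $C_1\supset C'$ with $H^1(C_1;\R)=0$, and a map $C_1\to P$ extending the inclusion.

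Choose classes $c_1,\dots,c_r\in H^2(C_1;\mathbb Z)$ forming a basis of $H^2(C_1;\R)$. Their restrictions to $C$ are torsion, so after passing to multiples they vanish on $C$. The principal torus bundle $C_2\to C_1$ with these Chern classes then has a section over $C$. In its real Serre spectral sequence, $E_2^{1,\bullet}=0$ and $d_2:E_2^{0,1}\to E_2^{2,0}$ is bijective. By the Leibniz rule, $d_2:E_2^{0,2}\to E_2^{2,1}$ is the injection $\wedge^2\R^r\to\R^r\otimes\R^r$. Hence $C_2$ is $2$-acyclic, and the inclusion of $C$ in $P$ factors through $C_2$.

The space $C_2$ is homotopy equivalent to a finite simplicial complex, say of dimension $d$. Let $N$ be a compact smooth regular neighborhood of this complex in $\R^m$, and let $K=\partial N$. By general position, the pair $(N,K)$ is $(m-d-1)$-connected. For large $m$, the manifold $K$ is therefore $2$-acyclic, and $C\to N$ is homotopic to a smooth embedding $i:C\to K$. The map $K\to N\simeq C_2\to P$, composed with $i$, is homotopic to the inclusion of $C$. By the homotopy extension property, we may make it equal to the inclusion. Finally, we approximate the map $K\to P$ by a smooth one without changing it on $i(\overline L)$.
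\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R.~Almeida and P.~Molino, Suites d'Atiyah et feuilletages transversalement complets, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{300} (1985), 13--15.

\bibitem{AS} C.~Arias Abad and F.~Sch\"atz, Deformations of Lie brackets and representations up to homotopy, \emph{Indag. Math.} \textbf{22} (2011), 27--54.

\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{BCO} O.~Brahic, A.~Cabrera and C.~Ortiz, Obstructions to the integrability of VB-algebroids, \emph{J. Symplectic Geom.} \textbf{16} (2018), 439--483.

\bibitem{BCH} H.~Bursztyn, A.~Cabrera and M.~del Hoyo, Vector bundles over Lie groupoids and algebroids, \emph{Adv. Math.} \textbf{290} (2016), 163--207.

\bibitem{CH} A.~Cabrera and M.~del Hoyo, Geometric differentiation of simplicial manifolds, arXiv:2602.09885.

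\bibitem{CD} A.~Cabrera and T.~Drummond, Van Est isomorphism for homogeneous cochains, \emph{Pacific J. Math.} \textbf{287} (2017), 297--336.

\bibitem{Cr} M.~Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} \textbf{78} (2003), 681--721.

\bibitem{CF1} M.~Crainic and R.~L.~Fernandes, Stability of symplectic leaves, \emph{Invent. Math.} \textbf{180} (2010), 481--533.

\bibitem{CF2} M.~Crainic and R.~L.~Fernandes, A geometric approach to Conn's linearization theorem, \emph{Ann. of Math.} \textbf{173} (2011), 1121--1139.

\bibitem{CMS} M.~Crainic, J.~N.~Mestre and I.~Struchiner, Deformations of Lie groupoids, arXiv:1510.02530.

\bibitem{CM} M.~Crainic and I.~Moerdijk, Deformations of Lie brackets: cohomological aspects, \emph{J. Eur. Math. Soc.} \textbf{10} (2008), 1037--1059.

\bibitem{DL} A.~Douady and M.~Lazard, Espaces fibr\'es en alg\`ebres de Lie et en groupes, \emph{Invent. Math.} \textbf{1} (1966), 133--151.

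\bibitem{ETV} C.~Esposito, A.~G.~Tortorella and L.~Vitagliano, Infinitesimal automorphisms of VB-groupoids and algebroids, arXiv:1611.06896.

\bibitem{GR} J.~Grabowski and M.~Rotkiewicz, Higher vector bundles and multi-graded symplectic manifolds, \emph{J. Geom. Phys.} \textbf{59} (2009), 1285--1305.

\bibitem{Ku} M.~Kuranishi, New proof for the existence of locally complete families of complex structures, in \emph{Proc. Conf. Complex Analysis (Minneapolis, 1964)}, Springer, 1965, 142--154.

\bibitem{LV} P.~P.~La Pastina and L.~Vitagliano, Deformations of vector bundles over Lie groupoids, arXiv:1907.05670.

\bibitem{LM} D.~Li-Bland and E.~Meinrenken, On the van Est homomorphism for Lie groupoids, \emph{Enseign. Math.} \textbf{61} (2015), 93--137.

\bibitem{Ob} L.~Obster, Fat Lie theory, arXiv:2603.08176.

\bibitem{SV} G.~Sparano and L.~Vitagliano, Deformation cohomology of Lie algebroids and Morita equivalence, arXiv:1801.10052.

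\bibitem{Th} W.~Thurston, A generalization of the Reeb stability theorem, \emph{Topology} \textbf{13} (1974), 347--352.

\bibitem{TZ} H.-H.~Tseng and C.~Zhu, Integrating Lie algebroids via stacks, \emph{Compos. Math.} \textbf{142} (2006), 251--270.

\end{thebibliography}

\end{document}
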